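# The homotopy type of the space of symmetric matrix product states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goller, Singh, Spiegel and Venuti constructed a universal Thouless class in $\check H^1(\mathcal B_U;\widehat G)$, where $\mathcal B_U$ is the space of $G$-symmetric translation-invariant injective matrix product states (MPS). We determine the homotopy type of $\mathcal B_U$ for every $G$-universe $U$, complete or not. We also give a complete set of phase invariants for symmetric families over any compact Hausdorff space, and for equivariant families. When some on-site charges are forbidden, there are non-abelian pumps and higher invariants that the Thouless class does not detect.

## 1. Results

### Previous work

Let $G$ be a compact Hausdorff group with character group $\widehat G$. The main theorem of [GSSV] (Theorems 4.24 and 4.29) constructs a class $\Phi\in\check H^1(\mathcal B_U;\widehat G)$. Its pullback is a phase invariant of families over paracompact Hausdorff spaces. That paper does not show that its invariants are complete or that all values occur, and it leaves $\pi_0(\mathcal B_U)$ open (Remark 4.21).

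The best classification results I know of are the following.

- Without symmetry, the space of injective MPS has the weak homotopy type of $K(\mathbb Z,2)\times K(\mathbb Z,3)$ [S+].
- With symmetry, single MPS were classified in [CGW, SPC], and loops of invertible states in [BDFJ].
- For compact Lie groups, Kubota [Ku] constructs Kitaev's $\Omega$-spectrum and obtains the expected homotopy groups in dimension one. His model uses smooth families of Hamiltonians, with unrestricted ancillas and without translation invariance. It does not give deformations within injective MPS.
- Shiozaki [Sh] constructs invariants of equivariant MPS families on discretized parameter spaces.

### New results

Let $\operatorname{Ext}(G)$ be the set of classes of compact central extensions $1\to U(1)\to\widetilde G_\eta\to G\to1$, and fix a representative of each class $\eta$. For second countable $G$ this set is the Borel cohomology group $H^2(G;U(1))$ [Mo]. An *$\eta$-representation* is a unitary representation of $\widetilde G_\eta$ in which $z\in U(1)$ acts as multiplication by $z$. Irreducible ones exist by the Peter–Weyl theorem.

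Let $S$ be a set of classes of irreducible representations of $G$. Write $\mathcal V\prec S$ if every irreducible constituent of $\mathcal V$ lies in $S$.

Define a simplicial complex $\Delta_S$ as follows. Its simplices are the sets $\{(\lambda,\eta,\pi_0),\dots,(\lambda,\eta,\pi_r)\}$, where $\lambda\in\widehat G$, $\eta\in\operatorname{Ext}(G)$, and the $\pi_a$ are classes of irreducible $\eta$-representations such that
$$\lambda\otimes\pi_a\otimes\bar\pi_b\prec S\qquad\text{for all }a,b,\text{ including }a=b.$$
The group $\widehat G$ acts by $\chi\cdot(\lambda,\eta,\pi)=(\lambda,\eta,\chi\otimes\pi)$. Put
$$\mathcal N_S=(E\widehat G\times|\Delta_S|)/\widehat G .$$
Giving $\widehat G$ and $\operatorname{Ext}(G)$ the discrete topology, also put
$$\mathcal P_G(X)=C(X,\widehat G)\times C(X,\operatorname{Ext}(G))\times\check H^1(X;\widehat G)\times\check H^2(X;\mathbb Z)\times\check H^3(X;\mathbb Z).$$

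A *universe* is a representation of countably infinite dimension that contains each of its irreducible constituents infinitely often. It is *complete* if every irreducible representation occurs.

**Theorem A.** *Let $G$ be second countable, and let $U$ be any universe, with set of constituents $S$. There is a homotopy equivalence*
$$\Theta:\mathcal B_U\longrightarrow K(\mathbb Z,2)\times K(\mathbb Z,3)\times\mathcal N_S .$$
*The composite $\mathcal B_U\to\mathcal N_S\to B\widehat G$ represents $\Phi$. If $U$ is complete, then*
$$\mathcal B_U\simeq\widehat G\times\operatorname{Ext}(G)\times K(\widehat G,1)\times K(\mathbb Z,2)\times K(\mathbb Z,3),$$
*and $[X,\mathcal B_U]\cong\mathcal P_G(X)$ for every paracompact Hausdorff space $X$.*

Second countability is no restriction on $\mathcal B_U$, which depends only on the second countable group $G/\ker U$. Even for trivial $G$, Theorem A strengthens [S+] from a weak equivalence to a homotopy equivalence.

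It also settles [GSSV, Remark 4.21]. For complete $U$, the SPT index $\pi_0(\mathcal B_U)\to H^2(G;U(1))$ is onto, and it is injective exactly when $\widehat G$ is trivial. The extra factor is the charge per site, familiar from [CGW].

**Theorem B.** *Let $G$ be any compact Hausdorff group and $X$ any compact Hausdorff space. The phases of $G$-symmetric families over $X$, in the sense of [GSSV, Definition 3.4], are in bijection with $\mathcal P_G(X)$. The five invariants are the charge per site, the SPT index, the parametric Thouless class, the Chern class per site, and the Dixmier–Douady class.*

For the next theorem $G$ may act on $X$. Let $\operatorname{Pic}_G(X)$ be the group of equivariant line bundles, and $\operatorname{Br}_G(X)$ the equivariant Brauer group of [CKRW].

**Theorem C.** *Let a compact metrizable group $G$ act on a compact metrizable space $X$. The phases of equivariant families over $X$ are in bijection with $\operatorname{Pic}_G(X)\times\operatorname{Br}_G(X)$. For a smooth action of a compact Lie group on a compact manifold, this is $H^2_G(X;\mathbb Z)\times H^3_G(X;\mathbb Z)$.*

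Theorems B and C confirm, for MPS, the answer predicted by Kitaev's conjecture. Incomplete universes behave differently.

**Corollary D.** *In each case below, consider the states in $\mathcal B_U$ with zero charge per site. They form one component.*

1. *Let $G=U(1)$ and $S=\{0,\pm1,\pm3\}$. The fundamental group of this component is free on two loops, which pump charge $1$ and $3$.*
2. *Let $G=\mathbb Z/(2n+2)$, and let $S$ omit only the character of order two. This component has $\pi_j\cong\pi_j(S^n)$ for all $j\ge4$.*

These extra invariants refer to a fixed unit cell and a fixed set of allowed charges. By Theorem B they disappear when arbitrary ancillas are allowed. I do not determine $\mathcal B_U$ when $U$ has finite multiplicities. For noncompact $X$, the classification concerns homotopy classes of maps to $\mathcal B_U$.

### Method and credit

A family determines a line bundle and a field of matrix algebras whose dimension may jump. We show that Morita equivalent fields are joined by an explicit path of injective MPS, and that every Morita class occurs.

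The link between MPS and gerbes is due to [OR, Q+]. Geiko [Ge] used continuous-trace algebras for renormalization fixed points of infinite bond dimension. Deforming to a fixed point and then adding bond spaces is the method of [SPC] for a single state. Proposition 6.3 adapts the construction of Raeburn and Taylor [RT]. Three of the factors of $\mathcal P_G(X)$ parallel the description of $\operatorname{Br}_G(X)$ for trivial actions in [EW].

## 2. Setting

A *representation* $\mathcal V$ is an algebraic orthogonal sum of at most countably many finite-dimensional continuous unitary representations. We write $(e_i)$ for an orthonormal Hamel basis. The letter $\mathcal H$ always denotes a finite-dimensional space, and $I=[0,1]$.

A *triple* $(L,A,k)$ consists of a Hermitian line $L$, a $C^*$-algebra $A\cong M_n$, and a tensor
$$k=\sum_i e_i\otimes k^i\in\mathcal V\otimes\bar L\otimes A,\qquad \operatorname{span}\{k^i\}=\bar L\otimes A,\qquad \sum_i k^ik^{i*}=1 .$$
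An isomorphism of triples is a unitary $L\to L'$ together with a $*$-isomorphism $A\to A'$, carrying $k$ to $k'$. It is unique if it exists, because the $k^i$ span.

The set $\mathcal B(\mathcal V)$ of isomorphism classes is the set of injective MPS with physical space $\mathcal V$. The group $G$ acts on it through $\mathcal V$. In the notation of [GSSV], $\mathcal B_U=\mathcal B(U)^G$ and $\mathcal Q_W(\mathcal H)=\mathcal B(\mathcal H)^G$.

Let $\mathcal E(\mathcal H,N)\subset\mathcal H\otimes M_N$ be the set of tensors
$$K^i=W\begin{pmatrix}k^i&0\\ m^i&0\end{pmatrix}W^*,$$
where $W$ is unitary, $(\mathbb C,M_n,k)$ is a triple, and $m$ is arbitrary. Put $Q(K)=W(1_n\oplus0)W^*$. We use the following facts from [S+, §2] and [GSSV, §§2–3].

**(F1)** The map $\mathcal E(\mathcal H,N)\to\mathcal B(\mathcal H)$, $K\mapsto[k]$, is continuous. It is a quotient map when $N^2\ge\dim\mathcal H$. The space $\mathcal B(\mathcal V)$ is the colimit of its closed subspaces $\mathcal B(\mathcal H)$, and $\mathcal B(\mathcal V)^G$ is closed in it.

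**(F2)** A triple has a unique positive invertible $t\in A$ with $\operatorname{Tr}t=1$ and $\sum k^{i*}tk^i=t$. The function $T(K)=W(t\oplus0)W^*$ is continuous on $\mathcal E(\mathcal H,N)$.

**(F3)** Let $U$ be a universe with constituents $S$, and let $\mathcal V\prec S$. Equivariant isometries $\mathcal V\to U$ exist, and any two are joined by a path of equivariant isometries [GSSV, Theorem 2.16]. The path maps each $\mathcal H\subset\mathcal V$ into a fixed finite-dimensional subspace. Hence the two induced maps $\mathcal B(\mathcal V)^G\to\mathcal B_U$ are homotopic.

An *equivariant family* over a $G$-space $X$ is a continuous equivariant map $X\to\mathcal B(\mathcal H)$. It is *symmetric* if the action on $X$ is trivial.

*Phases* are the classes of the equivalence relation generated by equivariant homotopies and equivariant isometries $\mathcal H\to\mathcal H'$. This agrees with the definition by deformation, stacking and isomorphism, by [GSSV, Lemmas 3.5 and 3.6]. The proofs of those lemmas involve only the physical spaces, so they apply to any action on $X$.

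A map to $\mathcal B(\mathcal V)$ is *tame* if it is continuous and locally takes values in some $\mathcal B(\mathcal H)$.

"Lindelöf" means regular, Hausdorff and Lindelöf. Such spaces are paracompact. They include compact Hausdorff spaces, separable metric spaces and countable CW complexes. The orbit space of a Lindelöf $G$-space is Lindelöf.

## 3. Fields of matrix algebras

We use continuous fields [Di, Chapter 10] in the following form.

A *Hilbert field* $E$ over a space $X$ is a family of finite-dimensional Hilbert spaces $E_x$ with a set of local sections, called generators. The generators must span every fibre and have continuous inner products.

A local section is *weakly continuous* if it is locally bounded and its inner products with the generators are continuous. It is *continuous* if its norm is also continuous. Equivalently, near each $x_0$ it differs from a linear combination of generators by a section whose norm vanishes at $x_0$ and tends to $0$ there. Three consequences follow.

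- The inner product of a continuous section with a weakly continuous one is continuous.
- Any set of continuous sections generates a subfield. Its continuous sections are those of $E$ that lie in it. In particular, any spanning set of continuous sections can serve as generators.
- A field of constant dimension is a vector bundle, by Gram–Schmidt. Its weakly continuous sections are continuous.

Sums, tensor products, conjugates and pullbacks are defined on generators. We put $\operatorname{End}E=E\otimes\bar E$.

A *matrix field* $\mathcal A$ is a Hilbert field whose fibres $A_x$ are nonzero full matrix algebras with the Hilbert–Schmidt inner product, and whose continuous sections are closed under products and adjoints. Norms are Hilbert–Schmidt norms unless stated otherwise.

A *$G$-field* over a $G$-space carries an action by unitaries $g:E_x\to E_{gx}$ that identifies the two pullbacks of $E$ to $G\times X$. For matrix fields we require these maps to be $*$-isomorphisms. Integration over $G$ preserves continuity of sections, because inner products of such integrals are integrals of jointly continuous functions.

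**Lemma 3.1.** *A projection $p_0\in A_{x_0}$ extends near $x_0$ to a continuous projection $p$ of constant rank. If $G$ acts trivially on $X$ and $p_0$ is invariant, then $p$ can be chosen invariant.*

*Proof.* Extend $p_0$ to a continuous self-adjoint section $a$, averaging over $G$ if needed. Near $x_0$ the norm $\|a^2-a\|$ is small, so the spectrum of $a$ avoids $[1/4,3/4]$.

Let $p=f(a)$, where $f$ is continuous, equal to $0$ below $1/4$ and equal to $1$ above $3/4$. Approximating $f(s)/s$ by polynomials shows that $p$ is a locally uniform limit of continuous sections. So $p$ is continuous, and its rank $\|p\|^2$ is locally constant. ∎

If $p_0=1$, we call $p$ a *local unit at $x_0$*. For every continuous section $a$, both $\|a-ap\|$ and $\|a-pa\|$ then tend to $0$ at $x_0$.

If $p$ has rank one, then $E=\mathcal Ap$ is a Hilbert field, and $\xi\otimes\bar\zeta\mapsto\xi\zeta^*$ identifies $\operatorname{End}E$ with $\mathcal A$ near $x_0$. Any two such local modules are locally isomorphic.

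Over a paracompact Hausdorff space, $\mathcal A$ therefore has a *presentation*. This is an open cover $(O_\alpha)$, identifications $\mathcal A|_{O_\alpha}=\operatorname{End}E_\alpha$, and $\mathcal A$-linear unitary isomorphisms $u_{\alpha\beta}:E_\beta\to E_\alpha$. They satisfy
$$u_{\alpha\beta}u_{\beta\gamma}=\nu_{\alpha\beta\gamma}u_{\alpha\gamma}$$
for a continuous $U(1)$-valued cocycle $\nu$. Its class $\delta(\mathcal A)\in\check H^3(X;\mathbb Z)$ is the Dixmier–Douady class. It depends only on $\mathcal A$ and is natural under pullback [Di, §10.7].

A *system* of sections of a $G$-field $F$, with physical space $\mathcal V$, is a function
$$c(x)=\sum_i e_i\otimes c^i(x)\in\mathcal V\otimes F_x$$
with continuous components $c^i$ and with $g\,c(x)=c(gx)$. It is *locally finite* if locally only finitely many $c^i$ are nonzero.

A finite-dimensional invariant space $M$ of continuous sections gives a system with physical space $\bar M$. Its components are an orthonormal basis for an invariant inner product on $M$.

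Over a Lindelöf space, the sections lying in such spaces $M$ span every fibre. Indeed, let $a$ be a global continuous section and $\varphi$ a representative function on $G$. The section $x\mapsto\int\varphi(g)\,g\,a(g^{-1}x)\,dg$ lies in such a space. By Peter–Weyl, these sections approximate $a$ at any given point.

A *datum* $(L,\mathcal A)$ is a Hermitian $G$-line bundle together with a $G$-matrix field. A *frame* of the datum is a system of sections of $\bar L\otimes\mathcal A$ whose components span every fibre.

**Remark 3.2.** Suppose $G$ acts trivially on $X$ and $L_x\otimes A_x\prec S$ for all $x$. We have $\bar A_x\cong A_x$ as representations. By Schur's lemma, a frame has no component in the isotypic parts of its physical space that lie outside $S$. So we may assume that its physical space is $\prec S$.

## 4. From states to fields and back

Choose a triple $(L_\omega,A_\omega,k_\omega)$ for each $\omega\in\mathcal B(\mathcal V)$. Put
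$$c^i=t^{1/2}k^i,\qquad z^i=\operatorname{Tr}c^i\in\bar L_\omega,\qquad b^{ij}=\bar z^ic^j\in A_\omega .$$
The $c^i$ span $\bar L_\omega\otimes A_\omega$. Hence some $z^i$ is nonzero, and the $b^{ij}$ span $A_\omega$.

Let $\mathcal B^w(\mathcal V)$ be the set $\mathcal B(\mathcal V)$ with the coarsest topology that makes the traces of all nonempty words in the $b^{ij}$ and $b^{ij*}$ continuous. This coarser topology will supply our partitions of unity.

**Lemma 4.1.** *The space $\mathcal B^w(\mathcal V)$ is a separable metrizable $G$-space, and the identity map $\mathcal B(\mathcal V)\to\mathcal B^w(\mathcal V)$ is continuous. With the $\bar z^i$ and the words as generators, $(L,\mathcal A)$ is a datum over $\mathcal B^w(\mathcal V)$. Moreover $c$ is a frame of it, and $t$ is a continuous section.*

*Proof.* The traces of words include the inner products of words, and also $\langle z^i,z^j\rangle=\operatorname{Tr}b^{ij}$. If they agree for two triples, there are a unitary $L\to L'$ and a $*$-isomorphism $A\to A'$ matching the $z^i$ and the $b^{ij}$. These maps then match $c$, $t=\sum c^ic^{i*}$ and $k=t^{-1/2}c$. So countably many functions separate points and define the topology. This proves the first claim.

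On $\mathcal E(\mathcal H,N)$ the same functions are computed from the matrices $T(K)^{1/2}K^i$. They are therefore continuous on $\mathcal B(\mathcal V)$, by (F1) and (F2).

The field axioms hold by construction. Where $z^i\ne0$ we have $c^j=z^ib^{ij}/\|z^i\|^2$, so $c^j$ is continuous. The section $t$ is continuous because
$$\Big\|t-\sum_{i\le d}c^ic^{i*}\Big\|\le\sum_{i>d}\|c^i\|^2=1-\sum_{i\le d}\|c^i\|^2. \tag{1}$$
The right side is continuous, and it vanishes at any given point for large $d$.

Let $g$ act on fibres by the unique isomorphism from $(L_\omega,A_\omega,(g\otimes1)k_\omega)$ to the chosen triple of $g\omega$. Then
$$c^i(g\omega)=\sum_j\langle e_i,ge_j\rangle\,g\,c^j(\omega).$$
For each $i$, the sum runs over a finite set independent of $g$. So the actions on the space and on the fields are continuous, and $c$ is equivariant. ∎

By pullback, a continuous equivariant map $f:X\to\mathcal B^w(\mathcal V)$ has a datum $(L_f,\mathcal A_f)$ and a frame $c_f$. Composing a tame map with an equivariant isometry of physical spaces does not change its datum.

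To go back, we need a test for continuity in the finer topology of $\mathcal B$. Call a section $k$ of $\bar L\otimes\mathcal A$ *admissible* if it is weakly continuous and $\|k-kp\|\to0$ at $x_0$ whenever $p$ is a local unit at $x_0$.

**Lemma 4.2.** *Let $X$ be any space. If $k^1,\dots,k^d$ are admissible and form a triple at every point, then $x\mapsto[k(x)]\in\mathcal B(\mathbb C^d)$ is continuous.*

*Proof.* It suffices to show that every net $x_\mu\to x_0$ has a subnet along which $[k(x_\mu)]\to[k(x_0)]$.

Near $x_0$, trivialize $L$ and write $\mathcal A=\operatorname{End}E$. Choose a local unit $p$ and a continuous orthonormal basis of $pE$, of size $n$. Since $(\dim E_x)^2\le d$, we may pass to a subnet on which $\dim E_{x_\mu}=N$ is constant. Extend the basis of $pE_{x_\mu}$ arbitrarily to an orthonormal basis of $E_{x_\mu}$.

The $k(x_\mu)$ are now bounded elements of $\mathcal E(\mathbb C^d,N)$, so a subnet converges in $\mathbb C^d\otimes M_N$. By weak continuity, the upper left $n\times n$ block of the limit is $k(x_0)$. By admissibility, the last $N-n$ columns of the limit vanish. So the limit lies in $\mathcal E(\mathbb C^d,N)$ and represents $[k(x_0)]$. Now apply (F1). ∎

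Given any frame $c$ of a datum $(L,\mathcal A)$, define pointwise
$$\Sigma=\sum_i|c^i\rangle\langle c^i|,\qquad J^i=\Sigma^{-1/2}c^i,\qquad h=\frac{\sum c^ic^{i*}}{\|\sum c^ic^{i*}\|},\qquad \hat c^{\,i}=J^ih .$$
Here $\Sigma$ is a positive invertible operator on $\bar L_x\otimes A_x$, and $h$ is a positive invertible element of $A_x$. The tensor $\hat c$ does not depend on the basis $(e_i)$. The construction commutes with pullback and with isometries of physical spaces.

**Lemma 4.3.** *Each $(L_x,A_x,\hat c(x))$ is a triple, and $D_c(x)=[\hat c(x)]$ is an equivariant function. If $c$ is locally finite, then the $\hat c^{\,i}$ are admissible, $D_c$ is tame, and the datum of $D_c$ is $(L,\mathcal A)$.*

*Proof.* We have $\sum|J^i\rangle\langle J^i|=1$. Hence, exactly as for matrix units,
$$\sum_iJ^iaJ^{i*}=\sum_iJ^{i*}aJ^i=\operatorname{Tr}(a)1 .$$
So $\sum\hat c^{\,i}\hat c^{\,i*}=\operatorname{Tr}(h^2)1=1$, and the matrix $t$ of $\hat c$ is $h^2$. The $\hat c^{\,i}$ span because $h$ is invertible. Equivariance is clear from the formulas.

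For the remaining claims we may assume that $c$ has finitely many components. The matrix $(\langle c^j,J^i\rangle)$ is the square root of the Gram matrix $(\langle c^j,c^i\rangle)$, so it is continuous. The $c^j$ are generators and $\|J^i\|\le1$, so $J^i$ is weakly continuous. For a continuous section $a$ and a local unit $p$,
$$\langle a,J^ih\rangle=\langle ah,J^i\rangle,\qquad\|J^ih-J^ihp\|\le\|h-hp\| .$$
Thus $\hat c^{\,i}$ is admissible, and $D_c$ is tame by Lemma 4.2.

The unique isomorphisms of triples identify the fibres of $(L,\mathcal A)$ equivariantly with those of the datum of $D_c$. The generators of the latter are built from the sections $hJ^ih$ and their traces. It remains to see that these are continuous in $(L,\mathcal A)$.

The trace is $\langle h^2,J^i\rangle$, which is continuous. Near $x_0$, the section $hJ^ih$ differs from $phJ^ihp$ by a section that vanishes at $x_0$ and tends to $0$ there. The section $phJ^ihp$ is weakly continuous in the field $\bar L\otimes p\mathcal Ap$, which has constant dimension, so it is continuous. Hence $hJ^ih$ is continuous. ∎

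Let $\mathsf D=D_c$, where $c$ is the universal frame of Lemma 4.1. Then $D_{c_f}=\mathsf D\circ f$.

**Lemma 4.4.** *The map*
$$\mathcal B(\mathcal V)\times[0,\pi/2]\to\mathcal B(\mathcal V\oplus\mathcal V),\qquad(\omega,s)\mapsto[\cos s\;k_\omega\oplus\sin s\;\hat c_\omega]$$
*is continuous and equivariant. Hence every equivariant family $f$ is in the same phase as $\mathsf Df$. For a universe $U$, the map $\mathsf D:\mathcal B_U\to\mathcal B_U$ is homotopic to the identity.*

*Proof.* The formula defines a triple and is equivariant. By (F1) and compactness of the interval, it suffices to prove continuity after pulling back to $\mathcal E(\mathcal H,N)\times[0,\pi/2]$. By Lemmas 4.2 and 4.3, we need only show that the $k^i$ are admissible over $\mathcal E(\mathcal H,N)$.

The triple over $K$ is $(\mathbb C,QM_NQ,QK)$, and $c^i=T^{1/2}K^i$ is a continuous matrix-valued function. So $L$ pulls back to the trivial bundle, and $\mathcal A$ to a subfield of the constant field $M_N$.

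For a continuous section $a$ of this subfield, $\langle a,QK^i\rangle=\langle a,K^i\rangle$ is continuous. If $p$ is a local unit at $K_0$, then $\|QK^i(1-p)\|\le\|K^i(1-p)\|$. The right side is continuous, and it vanishes at $K_0$ because $p(K_0)=Q(K_0)$. This proves admissibility.

The last assertion follows by embedding $U\oplus U$ in $U$ and using (F3). ∎

## 5. Morita equivalences give homotopies

A *link* between $G$-matrix fields $\mathcal A_0$ and $\mathcal A_1$ is a $G$-matrix field $\mathcal C$ that contains both as invariant subfields, in such a way that their fibres are complementary corners of the fibres $C_x$.

**Proposition 5.1.** *Let $X$ be a Lindelöf $G$-space. For $r=0,1$, let $c_r$ be a frame of $(L,\mathcal A_r)$ with physical space $\mathcal V_r$, and let $\mathcal C$ be a link between $\mathcal A_0$ and $\mathcal A_1$. There are a representation $\mathcal V\supset\mathcal V_0\oplus\mathcal V_1$ and an equivariant function $H:X\times I\to\mathcal B(\mathcal V)$ with $H_0=D_{c_0}$ and $H_1=D_{c_1}$, such that:*

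1. *If $j:X'\to X$ is continuous and both $j^*c_r$ are locally finite, then $H\circ(j\times1)$ is tame.*
2. *If $X$ is compact and both $\mathcal V_r$ are finite-dimensional, then $\mathcal V$ is finite-dimensional.*
3. *If $G$ acts trivially on $X$, both $\mathcal V_r\prec S$, and $L_x\otimes C_x\prec S$ for all $x$, then $\mathcal V\prec S$.*

*Proof.* For a system $m$ of sections of $L\otimes\mathcal C$, write $c_0mc_1$ for the system of sections $c_0^im^ac_1^l$ of $\bar L\otimes\mathcal C$. Its physical space is the tensor product of the three physical spaces.

For each $x$, choose a finite system $m_x$ that spans $L_x\otimes C_x$. The set where both $c_0m_xc_1$ and $c_1m_xc_0$ are nonzero is an invariant open neighbourhood of $x$. Choose a countable, locally finite, invariant partition of unity $(\rho_n)$, with $\rho_n$ supported in the neighbourhood of some $x_n$. Take it finite if $X$ is compact. Put $m=\bigoplus_n\rho_nm_{x_n}$, which is a locally finite system.

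An off-diagonal corner of $C_x$ is a simple bimodule over the two diagonal corners. The components of $c_0mc_1$ span a nonzero sub-bimodule, and so do those of $c_1mc_0$. Hence they span the two off-diagonal corners of $\bar L_x\otimes C_x$ at every point.

On $X\times I$ consider the system
$$c=(1-s)c_0\ \oplus\ s\,c_1\ \oplus\ s(1-s)\,c_0mc_1\ \oplus\ s(1-s)\,c_1mc_0 .$$
It spans $\bar L\otimes\mathcal A_0$ at $s=0$, all of $\bar L\otimes\mathcal C$ for $0<s<1$, and $\bar L\otimes\mathcal A_1$ at $s=1$. These algebras form a subfield of the pullback of $\mathcal C$, closed under products and adjoints. So $c$ is a frame of a datum over $X\times I$.

Put $H=D_c$. Then (1) follows from Lemma 4.3, (2) is clear, and (3) follows from Remark 3.2. ∎

Combining this with Lemma 4.4 gives:

**Corollary 5.2.** *Two equivariant families over a compact Hausdorff $G$-space are in the same phase if their line bundles are equivariantly isomorphic and their matrix fields have a link.*

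## 6. Symmetric families

In this section $G$ acts trivially on $X$. Let $(L,\mathcal A)$ be a datum.

The group acts on $L_x$ by a character $\lambda(x)$. This character is locally constant in $x$, because $\widehat G$ is discrete.

The action on $A_x$ defines the central extension $\{(g,u):u\in A_x\text{ unitary},\ g\text{ acts as }\operatorname{Ad}u\}$. Call its class $\eta(x)$. Let $P_x$ be the set of $\eta(x)$-representations by unitaries of $A_x$ that implement the action. This set is a $\widehat G$-torsor.

**Lemma 6.1.** *The function $\eta$ is locally constant. Every $v_0\in P_{x_0}$ extends to a local family $v_x\in P_x$ that acts continuously on a local module $E$ of $\mathcal A$. Taking these families as local sections makes $P(\mathcal A)=\bigsqcup_xP_x$ a principal $\widehat G$-bundle.*

*Proof.* Choose an invariant local unit $p$ at $x_0$, and trivialize $pE\cong\mathbb C^n$. The action on $p\mathcal Ap$ is a jointly continuous family of homomorphisms $r_x:G\to PU(n)$. Let $\kappa$ be the local inverse of $SU(n)\to PU(n)$ near the identity. For $g\in\widetilde G_{\eta(x_0)}$ and $x$ near $x_0$, put
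$$v'_x(g)=\kappa\big(r_x(g)r_{x_0}(g)^{-1}\big)\,v_0(g).$$
This is a lift of $r_x(g)$. The matrix $v'_x(g)v'_x(g')v'_x(gg')^{-1}$ is scalar and has determinant one, so it is an $n$-th root of unity. It tends to $1$ uniformly in $g,g'$ as $x\to x_0$. Hence $v'_x$ is a representation for $x$ near $x_0$.

Every unitary of $A_x$ implementing $g$ commutes with $p(x)$. Exactly one of them, say $v_x(g)$, restricts to $v'_x(g)$ on $pE_x$. By this uniqueness $v_x$ is a homomorphism, and $U(1)$ acts by scalar multiplication. The formula
$$v_x(g)(a\xi)=(ga)\,v'_x(g)\xi\qquad(a\in A_x,\ \xi\in pE_x)$$
shows joint continuity, because the sections $a\xi$ generate $E$. Thus $\eta(x)=\eta(x_0)$ and $v_x\in P_x$.

Two such families differ by a character that is jointly continuous in $(g,x)$. It is therefore locally constant in $x$. ∎

For $v\in P_x$, let $\operatorname{supp}v$ be the set of all $(\lambda(x),\eta(x),\pi)$ with $\pi$ an irreducible constituent of $v$. Since $A_x\cong v\otimes\bar v$,
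$$L_x\otimes A_x\prec S\iff\operatorname{supp}v\text{ is a simplex of }\Delta_S. \tag{2}$$

We regard $|\Delta_S|$ as the set of probability vectors supported on simplices, with the topology of coordinatewise convergence. The CW topology gives the same equivariant homotopy type. A homotopy inverse to the identity replaces each coordinate $w_y$ by $\max(0,w_y-\frac12\max w)$ and renormalizes, and the homotopies are linear.

**The weight map.** Let $f:X\to\mathcal B^w(\mathcal V)^G$ be continuous, with $\mathcal V\prec S$. Put $P_f=P(\mathcal A_f)$ and $\delta_f=\delta(\mathcal A_f)$, the latter when $X$ is paracompact Hausdorff.

The tensor $k$ is invariant and spanning, so it embeds $L_x\otimes\bar A_x$ equivariantly in $\mathcal V$. By (2) we may define
$$w_f:P_f\to|\Delta_S|,\qquad w_f(v)=\sum_\pi\operatorname{Tr}(t\,\Pi_\pi)\cdot(\lambda,\eta,\pi),$$
where $\Pi_\pi=\dim\pi\int\overline{\operatorname{Tr}\pi(g)}\,v(g)\,dg$ is the isotypic projection.

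This map is $\widehat G$-equivariant. Its support at $v$ is exactly $\operatorname{supp}v$, because $t$ is invertible. It is continuous, because $\operatorname{Tr}(t\,\Pi_\pi)=\sum_i\|\Pi_\pi c^i\|^2$ has continuous terms and its tails are controlled by (1).

**Comparison with [GSSV].** The equation $(g\otimes1)k=\lambda(g)\,v(g)^*k\,v(g)$ shows that $\lambda$ and $\eta$ are the charge per site and the SPT index. We check that the class of $P$ over $\mathcal B_U$ is $\Phi$.

The extension $\widetilde G_\eta\to G$ is pulled back from some $U(n)\to PU(n)$. It therefore has a Borel section $\tau$ with $\tau(1)=1$ and with Borel cocycle. For local sections $v_\alpha$ of $P$, the unitaries $V_\alpha(g,x)=v_{\alpha,x}(\tau(g))$ all have this fixed cocycle.

For $V=v_{\alpha,x}(\tilde g)$, the matrix used in [GSSV, Proposition 4.10] has entries
$$\operatorname{Tr}(tVk^ik^{j*})=\operatorname{Tr}(Vc^ic^{j*}),$$
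since $V$ commutes with $t$. This matrix is jointly continuous in $(\tilde g,x)$ over each $\mathcal B(\mathcal H)^G$, and hence over $\mathcal B_U$. So the $V_\alpha$ give lifts of the kind required in [GSSV, Definition 4.22]. The cocycle defined there is $V_\alpha^*V_\beta$, which is the transition cocycle of $P$.

**Lemma 6.2.** *Let $X$ be paracompact Hausdorff. Suppose $\mathcal A_0$ and $\mathcal A_1$ have the same $\eta$ and the same $\delta$, and let $\theta:P(\mathcal A_0)\to P(\mathcal A_1)$ be an isomorphism. Then there is a link on whose fibres $G$ acts by $\operatorname{Ad}(v\oplus\theta v)$, for $v\in P(\mathcal A_0)$.*

*Proof.* Choose presentations $(E_{r,\alpha},u_{r,\alpha\beta})$ of the two fields. Refine the covers and multiply the $u_{1,\alpha\beta}$ by scalar functions, so that the two presentations have the same cover and the same cocycle. The fields $\operatorname{End}(E_{0,\alpha}\oplus E_{1,\alpha})$ then glue by $\operatorname{Ad}(u_{0,\alpha\beta}\oplus u_{1,\alpha\beta})$.

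The action $\operatorname{Ad}(v\oplus\theta v)$ does not depend on $v$, because $\theta$ is $\widehat G$-equivariant. It is continuous by Lemma 6.1. ∎

**Proposition 6.3.** *Let $X$ be Lindelöf. Suppose given a line bundle $L$, a class $\delta\in\check H^3(X;\mathbb Z)$, a principal $\widehat G$-bundle $P$, and a continuous equivariant map $w:P\to|\Delta_S|$. There are a representation $\mathcal V\prec S$, finite-dimensional if $X$ is compact, and a tame map $F:X\to\mathcal B(\mathcal V)^G$ with*
$$L_F\cong L,\qquad\delta_F=\delta,\qquad P_F\cong P,\qquad\operatorname{supp}w_F\subset\operatorname{supp}w\ \text{ at every point of }P.$$
*In particular, the straight line from $w_F$ to $w$ is an equivariant homotopy.*

*Proof.* Choose a countable open cover $(O_\alpha)$, finite if $X$ is compact, carrying the following:

- a locally finite partition of unity with $\operatorname{supp}\rho_\alpha\subset O_\alpha$;
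- a continuous $U(1)$-valued cocycle $\nu$ representing $\delta$;
- unit sections $\ell_\alpha$ of $\bar L$, for a Hermitian metric on $L$;
- sections $\sigma_\alpha$ of $P$, with $\sigma_\beta=\phi_{\alpha\beta}\sigma_\alpha$;
- vertices $(\lambda_\alpha,\eta_\alpha,\pi_\alpha)$ lying in $\operatorname{supp}w(\sigma_\alpha(x))$ for all $x\in O_\alpha$.

The $\lambda_\alpha$ agree on overlaps, and so do the $\eta_\alpha$. Let $G$ act on $L|_{O_\alpha}$ by $\lambda_\alpha$. Let $V_\alpha$ be the space of $\pi_\alpha$.

Over $O_\gamma$, let $E_\gamma$ be the field generated by the sections $\rho_\alpha\xi$ with $\xi\in V_\alpha$. Its fibres, gluing maps and symmetry action are
$$E_{\gamma,x}=\bigoplus_{\alpha:\ \rho_\alpha(x)>0}V_\alpha,\qquad u_{\beta\gamma}=\bigoplus_\alpha\nu_{\beta\gamma\alpha},\qquad v_\gamma=\bigoplus_\alpha\phi_{\alpha\gamma}\otimes\pi_\alpha .$$
These maps send generators to continuous sections. The cocycle identities give
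$$u_{\beta\gamma}u_{\gamma\epsilon}=\nu_{\beta\gamma\epsilon}u_{\beta\epsilon},\qquad u_{\beta\gamma}v_\gamma=\phi_{\beta\gamma}\,v_\beta\,u_{\beta\gamma}.$$
So the $\operatorname{End}E_\gamma$ glue to a $G$-matrix field $\mathcal A$ with $\delta(\mathcal A)=\delta$. The assignment $\sigma_\gamma\mapsto v_\gamma$ is an isomorphism $P\cong P(\mathcal A)$. Equivariance of $w$ gives $\operatorname{supp}v_\gamma\subset\operatorname{supp}w(\sigma_\gamma)$. Hence $L_x\otimes A_x\prec S$, by (2).

It remains to find a frame. Fix $\alpha$, $\beta$ and $\chi\in\widehat G$. Consider the sections equal to
$$\rho_\alpha\rho_\beta\,\ell_\alpha\otimes a,\qquad a\in\operatorname{Hom}(V_\beta,V_\alpha)\text{ acting on }E_\alpha,$$
on the set $\{\phi_{\alpha\beta}=\chi\}$, and equal to zero elsewhere. That set is open and closed in $O_\alpha\cap O_\beta$, so these sections are continuous. They form a finite-dimensional invariant space.

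Locally, only finitely many of these spaces are nonzero. So only countably many are nonzero, and only finitely many if $X$ is compact. Together they span $\bar L\otimes\mathcal A$, so they give a locally finite frame $c$. Put $F=D_c$, and apply Remark 3.2 and Lemma 4.3. ∎

## 7. Proofs of Theorems A and B and Corollary D

**Proof of Theorem B.** Assign to a family $f$ the element $(\lambda,\eta,[P_f],c_1(L_f),\delta_f)$ of $\mathcal P_G(X)$. Each entry is pulled back from $\mathcal B^w(\mathcal H)^G$, so it is homotopy invariant. Each is unchanged by equivariant isometries. So this element depends only on the phase.

Suppose two families have the same invariants. Their line bundles are equivariantly isomorphic, since $c_1$ and $\lambda$ agree. Their matrix fields have a link, by Lemma 6.2. By Corollary 5.2 they are in the same phase.

Conversely, let $(\lambda,\eta,[P],c_1(L),\delta)$ be given, and let $S$ consist of all irreducible representations. Then $\Delta_S$ is a disjoint union of nonempty full simplices, one for each pair $(\lambda,\eta)$. Equivariant maps $P\to|\Delta_S|$ with the prescribed $\lambda$ and $\eta$ exist locally. A partition of unity patches them into a global map $w$. Proposition 6.3 gives a family with the prescribed invariants. ∎

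**Proof of Theorem A.** Put $Z=\mathcal B^w(U)^G$ and $Y=K(\mathbb Z,2)\times K(\mathbb Z,3)\times\mathcal N_S$. Let $j:\mathcal B_U\to Z$ be the identity map, which is continuous.

We use two standard facts about a paracompact Hausdorff space $X$. First, $[X,K(\mathbb Z,n)]=\check H^n(X;\mathbb Z)$ [Hu]. Second, a map $X\to\mathcal N_S$ gives by pullback a pair $(P,w)$ as in Proposition 6.3. Every pair arises in this way, by choosing an equivariant map $P\to E\widehat G$. Two maps are homotopic exactly when their pairs are isomorphic to the two ends of a pair over $X\times I$.

Since $Z$ is metrizable, the universal quantities $c_1(L)$, $\delta$ and $(P,w)$ define a map $\Theta':Z\to Y$. Put $\Theta=\Theta'j$. The statement about $\Phi$ was proved in Section 6.

*Step 1: $Y$ has the homotopy type of a countable CW complex.* The space of continuous homomorphisms $G\to PU(n)$ is separable and metrizable. By Lemma 6.1, $\eta$ is locally constant on it. Every class occurs for some $n$, so $\operatorname{Ext}(G)$ is countable. The groups $G$ and $\widetilde G_\eta$ are second countable, so each has countably many irreducible representations. Thus $\widehat G$ and $\Delta_S$ are countable, which proves the claim.

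*Step 2: a right inverse.* Apply Proposition 6.3 to a countable CW model of $Y$, with the data given by its equivalence to $Y$. Embed the resulting physical space in $U$, and precompose with the inverse equivalence. This gives a tame map $R:Y\to\mathcal B_U$ with $\Theta R\simeq\mathrm{id}_Y$.

*Step 3: $R$ is also a left inverse.* Consider the self-maps $f_0=\mathrm{id}$ and $f_1=jR\Theta'$ of $Z$. By Step 2, $\Theta'f_0\simeq\Theta'f_1$. So there are data $(L,\delta,P,w)$ over $Z\times I$ that restrict at the ends to those of $f_0$ and $f_1$.

The space $Z\times I$ is separable and metrizable. Apply Proposition 6.3 to these data and embed the physical space in $U$. This gives a tame map $F:Z\times I\to\mathcal B_U$.

Fix $r\in\{0,1\}$. The maps $F_r$ and $f_r$ have isomorphic line bundles and the same $\delta$. Their principal bundles are isomorphic in such a way that
$$\operatorname{supp}w_{F_r}\subset\operatorname{supp}w_{f_r}.$$
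In particular they have the same $\lambda$ and $\eta$, so their line bundles are equivariantly isomorphic.

Lemma 6.2 gives a link $\mathcal C$. By the inclusion above, the representation $v\oplus\theta v$ has the same constituents as the bond representation of $f_r$. Hence $L_x\otimes C_x\prec S$, by (2).

Apply Proposition 5.1 to the frames $c_{f_r}$ and $c_{F_r}$. Both are locally finite when pulled back to $\mathcal B(\mathcal H)^G$, for any finite-dimensional invariant $\mathcal H\subset U$. For $f_0$ this is clear. For $f_1$ and $F_r$ it holds because $R$ and $F$ are tame.

The resulting function $H$ is therefore continuous on each $\mathcal B(\mathcal H)^G\times I$. By (F1) it is continuous on $\mathcal B_U\times I$. Its physical space is $\prec S$. So (F3) gives homotopies of self-maps of $\mathcal B_U$:
$$\mathsf D\simeq\mathsf DF_0j,\qquad\mathsf DR\Theta\simeq\mathsf DF_1j .$$
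By Lemma 4.4, $\mathsf D\simeq\mathrm{id}$. Hence $\mathrm{id}\simeq F_0j\simeq F_1j\simeq R\Theta$, and $\Theta$ is a homotopy equivalence.

*Step 4: complete universes.* If $U$ is complete, $|\Delta_S|$ is a disjoint union of nonempty invariant convex sets indexed by $\widehat G\times\operatorname{Ext}(G)$. Thus $\mathcal N_S\simeq\widehat G\times\operatorname{Ext}(G)\times B\widehat G$. The formula for $[X,\mathcal B_U]$ follows. ∎

**Proof of Corollary D.** In both cases $\operatorname{Ext}(G)$ is trivial and $S=-S$. The part $\Delta$ of $\Delta_S$ with $\lambda=0$ has vertex set $\widehat G$. Its simplices are the finite sets all of whose differences lie in $S$.

(1) The edges join integers that differ by $1$ or $3$. This graph is bipartite, so there are no triangles. The group $\mathbb Z$ acts freely, and the quotient is a wedge of two circles. The covering $|\Delta|\to|\Delta|/\mathbb Z$ has monodromy $1$ and $3$ on these circles. Now apply Theorem A.

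(2) A set is a simplex exactly when it contains none of the $n+1$ pairs $\{a,a+n+1\}$. So $|\Delta|$ is the join of $n+1$ copies of $S^0$, which is $S^n$. Its Borel construction is connected and is covered by $E\widehat G\times S^n$. Now apply Theorem A. ∎

## 8. Proof of Theorem C

The group $\operatorname{Br}_G(X)$ consists of the equivariant Morita classes, over $X$, of separable continuous-trace $C^*$-algebras with spectrum $X$ and with a $G$-action inducing the given one. The product is $\otimes_{C(X)}$, the unit is $C(X)$, and the inverse is the conjugate algebra [CKRW].

A continuous-trace algebra is locally the algebra of compact operators on a continuous field of Hilbert spaces [Di, §10.7]. In bounded dimension the operator and Hilbert–Schmidt norms are equivalent. So the continuous-trace algebras with fibres of bounded dimension are exactly the section algebras of matrix fields of bounded dimension.

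The field of an equivariant family $f$ has bounded dimension. Its section algebra is separable, because $f$ has a finite frame and $X$ is compact metrizable. So $f$ determines
$$([L_f],[\mathcal A_f])\in\operatorname{Pic}_G(X)\times\operatorname{Br}_G(X).$$

*This is a phase invariant.* Isometries do not change the datum, and equivariant line bundles are homotopy invariant. Let $(\mathcal A_s)_{s\in I}$ be the matrix field of an equivariant homotopy. Consider the field $\mathcal A_s\otimes\bar{\mathcal A}_{s'}$ over $X\times I\times I$.

Where $s=s'$, left and right multiplication identify this field with the endomorphisms of the Hilbert field $\mathcal A_s$. The projection onto $\mathbb Ct$ is then a continuous invariant section of rank one. Extend it to a continuous self-adjoint section over $X\times I\times I$, and average over $G$.

By compactness and the functional calculus of Lemma 3.1, we obtain a continuous invariant rank-one projection $e$ for all $|s-s'|<\varepsilon$. The module $(\mathcal A_s\otimes\bar{\mathcal A}_{s'})e$ is an equivariant Morita equivalence with $C(X)$. Hence $[\mathcal A_s]=[\mathcal A_{s'}]$ for nearby $s,s'$, and so $[\mathcal A_0]=[\mathcal A_1]$.

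*It is injective.* The linking algebra [RW, §3.2] of an equivariant Morita equivalence between $\mathcal A_{f_0}$ and $\mathcal A_{f_1}$ has continuous trace and fibres of bounded dimension. It contains the two algebras as complementary invariant corners. So it is a link, and Corollary 5.2 applies.

*It is surjective.* Let $L$ be a $G$-line bundle with an invariant metric, and let $\mathfrak B$ represent a class in $\operatorname{Br}_G(X)$. By compactness and averaging, there is an invariant positive $a\in\mathfrak B$ that vanishes nowhere. Choose $0<\varepsilon<\min_x\|a(x)\|_{\mathrm{op}}$, and put $y=(a-\varepsilon)_+$.

The hereditary subalgebra $\mathcal A=\overline{y\mathfrak By}$ is full and invariant. So it is equivariantly Morita equivalent to $\mathfrak B$, through $\overline{y\mathfrak B}$.

Given $x_0$, choose $\varepsilon'\in(0,\varepsilon)$ outside the spectrum of the compact operator $a(x_0)$. Near $x_0$, the spectral projection $p=1_{(\varepsilon',\infty)}(a)$ is continuous and has constant finite rank. It satisfies $y=yp=py$. By compactness, the fibres of $\mathcal A$ have bounded dimension.

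By Peter–Weyl, the sections of $\bar L\otimes\mathfrak B$ that lie in finite-dimensional invariant spaces are dense. Choose finitely many of them whose compressions by $p$ span $\bar L\otimes p\mathfrak Bp$ at $x_0$. The dimension is constant, so they also span near $x_0$.

By compactness, there is a finite-dimensional invariant space $M$ of sections such that $yMy$ spans $\bar L\otimes\mathcal A$ everywhere. This gives a frame $c$ with finite-dimensional physical space. By Lemma 4.3, $D_c$ is an equivariant family with datum $(L,\mathcal A)$.

*The cohomological form.* By [Tu, Theorem 1.1(d)], $\operatorname{Br}_G(X)$ is the second cohomology group of the nerve of $G\ltimes X$ with coefficients in the sheaf of continuous $U(1)$-valued functions. For a compact Lie group acting smoothly on a compact manifold, this group is $H^3_G(X;\mathbb Z)$, and $\operatorname{Pic}_G(X)\cong H^2_G(X;\mathbb Z)$ [AS, §6]. ∎
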